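\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\qed}{\hspace*{\fill}$\Box$\par}
\newcommand{\vv}{\vspace{0.3cm}}

\begin{document}
\title{On the Polarizations of K3 Surfaces with Nine Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
W.~Barth proved that every polarization on a complex $K3$-surface
with nine cusps has degree $0$ or $2$ modulo $6$, so that no such
surface is a quartic in projective three-space. His proof passes
through a complex torus covering the surface. Here the theorem is
proved in about one page, on the surface itself, from Riemann--Roch,
the pigeonhole principle and one determinant over $\F_3$.

The argument needs only seven cusps and two nodes. For the converse,
two classical surfaces are shown to carry between them polarizations
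of all the admissible degrees.
\end{abstract}

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

In [B2] Barth studied compact complex surfaces $X$ whose singularities
are nine cusps (points of type $A_2$) and whose minimal resolution is
a $K3$-surface. His main result reads:

\vv
{\em The degree of a polarization on $X$ is congruent to $0$ or $2$
modulo $6$. In particular, a quartic in $\PP_3$ with only rational
double points cannot have nine cusps. Conversely, each positive
integer in these two residue classes is the degree of a polarization
on some $X$.}

\vv
Barth starts from his earlier theorem [B1] that $X$ is the quotient of
a complex torus by an automorphism of order three. That theorem
requires cyclic covers, the classification of surfaces and an analysis
of the ternary code of the cusps. He then puts the automorphism in
normal form, computes its invariant lattice in the second homology of
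the torus, and transfers this lattice to the resolution of $X$. The
congruence is read off from the resulting Gram matrix.

Two other routes to the statement on quartics are known. Urabe noticed
that it follows from Nikulin's criterion for primitive embeddings
[N, Thm.~1.12.2], which rests on the theory of discriminant forms; see
the introduction of [B2]. It also follows from Varchenko's bound [V],
which rests on the semicontinuity of the spectrum and applies to
hypersurfaces only.

The purpose of this note is to give a proof for all degrees which uses
no covering surface, no discriminant form and no knowledge of the
primitive lattice containing the exceptional curves. Each cusp gives an
isotropic vector in the cohomology modulo three. By Riemann--Roch any
five of these vectors are independent. So any seven of them span at
least six dimensions. An isotropic subspace of this size determines the
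degree modulo three, unless the degree is divisible by three. This is
carried out in section 1. In section 2 I deduce the theorem and prove
the converse by two examples, without periods. The further results of
[B2], on the lattices and the moduli of the covering tori, are neither
used nor reproved.

Each of the three steps has a predecessor. Reducing the cohomology
modulo a prime and looking at isotropic subspaces is Beauville's
method for nodes [Be]. The two lemmas of 1.2 are implicit in [B1],
where they depend on triple covers. The idea of deriving the first from
a class of square $-2$ is in Katsura and Sch\"utt [KS, Lemma 2.1]. The
second is a small case of the Griesmer bound, which Rams [R] applied to
quartics with eight cusps. Closest to this note is [BRR, 3.1]:
Borisov, Rito and Roulleau use the same determinant argument as in
1.3, together with the Griesmer bound, to find the dimension of the
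code of a hypothetical quintic with twenty cusps. That argument can be
viewed as an elementary form of Nikulin's condition at the prime three.
What I add is the observation that these steps alone prove Barth's
congruence, even with two of the cusps replaced by nodes, and the short
proof of the converse.

\section{Cohomology modulo three}

\subsection{The classes $v_i$}

Let $Y$ be a smooth complex $K3$-surface, algebraic or not. I use the
following textbook facts [BHPV, Ch.~VIII]:

\begin{itemize}
\item[(a)] $H^2(Y,\Z)$ is an even unimodular lattice of signature
$(3,19)$. So it has rank $22$ and determinant $-1$.
\item[(b)] The first Chern class identifies ${\rm Pic}(Y)$ with the
group of integral classes of type $(1,1)$. In particular, a nonzero
effective divisor has a nonzero class.
\item[(c)] (Riemann--Roch) If $D \in {\rm Pic}(Y)$ and $D^2=-2$, then
$D$ or $-D$ is effective.
\end{itemize}

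Throughout section 1 assume that $Y$ contains a configuration
$7A_2+2A_1$. This means nine disjoint smooth rational curves
$E_1,\dots,E_9$ and seven disjoint smooth rational curves
$E_1',\dots,E_7'$ with $E_i.E_j'=\delta_{ij}$. All sixteen curves have
square $-2$. Put
$$v_i:=E_i-E_i', \qquad i=1,\dots,7.$$
Then
\begin{equation}\label{products}
v_i.v_j=-6\,\delta_{ij}, \qquad v_i.E_j=-3\,\delta_{ij}.
\end{equation}
Classes in $H^2(Y,\Z)$ and their residues in the $\F_3$-vector space
$$V:=H^2(Y,\Z)/3H^2(Y,\Z)$$
are denoted by the same letters.

\subsection{The relations among the $v_i$}

{\bf Lemma 1.} {\em Any five of the $v_i$ are linearly independent
in $V$.}

\vv
Proof. A relation with $k$ nonzero coefficients, $1 \leq k \leq 5$,
becomes after renumbering
$$\pm v_1 \pm \dots \pm v_k=3D, \qquad D \in H^2(Y,\Z).$$
Squaring gives $9D^2=-6k$, hence $k=3$ and $D^2=-2$. The class $D$ has
type $(1,1)$. By (b) and (c) we may assume, after changing all signs
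if necessary, that it is the class of an effective divisor $D$.
Exchanging the names of $E_i$ and $E_i'$ wherever the sign is negative,
we have $3D=v_1+v_2+v_3$.

Now $D.E_i=-1$ for $i=1,2,3$, so these three curves are components
of $D$. Write $D=E_1+E_2+E_3+D'$ with $D' \geq 0$. Then the nonzero
effective divisor
$$3D'+\sum_{i=1}^3 (2E_i+E_i')$$
has class zero, contradicting (b). \qed

\vv
{\bf Lemma 2.} {\em Some six of the $v_i$ are linearly independent
in $V$.}

\vv
Proof. Otherwise $v_1,\dots,v_7$ satisfy two independent linear
relations, with coefficient vectors $a,b \in \F_3^7$. Consider the
four nontrivial relations
$$a, \quad b, \quad a+b, \quad a-b.$$
At each of the seven indices at least one of them vanishes, because
two nonzero elements of $\F_3$ agree up to sign. As $7>4$, one of them
vanishes at two indices. It involves at most five of the $v_i$,
contradicting Lemma 1. \qed

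\subsection{The determinant}

{\bf Proposition.} {\em If $h \in H^2(Y,\Z)$ is orthogonal to the
sixteen curves, then $h^2 \equiv 0$ or $2$ modulo $6$.}

\vv
Proof. Since $h^2$ is even, it suffices to show that $h^2 \neq 0$ in
$\F_3$ implies $h^2=-1$ in $\F_3$. The only nonzero square in $\F_3$
is $1$, so the Gram determinant of a subspace of $V$ does not depend on
the basis. By (a), $\det V=-1$.

The vectors $h,E_1,\dots,E_9 \in V$ are pairwise orthogonal, with
nonzero squares $h^2,1,\dots,1$. So they span a nondegenerate subspace
of dimension ten. Its orthogonal complement $W$ has dimension twelve,
and
$$-1=\det V=h^2 \cdot \det W.$$
By (\ref{products}) and the assumption on $h$, the $v_i$ lie in $W$
and all products $v_i.v_j$ vanish in $\F_3$. Choose six independent
ones by Lemma 2 and extend them to a basis of $W$. In this basis, with
blocks of size $6 \times 6$,
$$\det W=\det \begin{pmatrix} 0 & B \\ B^t & C \end{pmatrix}
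        =(-1)^6 (\det B)^2.$$
Being a nonzero square, $\det W$ equals $1$. Hence $h^2=-1$. \qed

\section{Polarizations}

\subsection{The excluded degrees}

Let $X$ be a compact complex surface with only rational double points,
whose minimal resolution $Y$ is a $K3$-surface. A polarization of
degree $d$ on $X$ pulls back to a class $h \in H^2(Y,\Z)$ with $h^2=d$,
orthogonal to all exceptional curves. Nothing else about $h$ will
be used.

\vv
{\bf Theorem.} {\em If $X$ has nine cusps, then each polarization on
$X$ has degree $0$ or $2$ modulo $6$. In particular, no quartic in
$\PP_3$ with only rational double points has nine cusps.}

\vv
Proof. Let $E_i,E_i'$ be the two curves over the $i$-th cusp. Omit
$E_8'$ and $E_9'$ and apply the proposition. A quartic with only
rational double points is resolved by a $K3$-surface, and its plane
sections define a polarization of degree $4$. \qed

\vv
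Since two curves were omitted, the proof gives a little more.

\vv
{\bf Corollary.} {\em Assume that $X$ has seven cusps and a
polarization of degree $4$ modulo $6$. Then $X$ has at most one further
singular point, and such a point is a node or a cusp.}

\vv
Proof. Two further singular points would supply two disjoint
exceptional curves $E_8,E_9$. So would a single one not of type $A_1$
or $A_2$, its Dynkin diagram being a tree with at least three
vertices. The proposition excludes this. \qed

\vv
Thus a quartic with eight cusps and only rational double points is
smooth outside these cusps. This agrees with the computation for the
examples in the appendix of [B2]. For quartics the corollary is not
new, as their sets of rational double points are completely
classified; see [G] and the references there.

\subsection{The admissible degrees}

{\bf Theorem.} {\em There are two $K3$-surfaces $X_2$ and $X_6$, each
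with nine cusps and no other singularities, such that $X_2$ carries
primitive polarizations of all degrees $2,8,14,\dots$ and $X_6$ carries
primitive polarizations of all degrees $6,12,18,\dots$}

\vv
Both surfaces are classical. The first is the member of the family in
[BL] belonging to the Fermat cubic. The second is a model of the
surface of discriminant three in [SI].

\vv
Proof. I describe each surface together with an ample class $H$ and a
morphism to a smooth quadric $S \subset \PP_3$.

\vv
{\em The surface $X_2$.} The smooth conic
$$q(a,b,c):=a^2+b^2+c^2-2ab-2bc-2ca=(c-a-b)^2-4ab=0$$
meets the triangle $abc=0$ only in $(0:1:1)$, $(1:0:1)$ and $(1:1:0)$.
Cubing the coordinates is unramified outside the triangle. So the
sextic $q(x^3,y^3,z^3)=0$ is smooth outside the nine points above these
three. At a point $(0:1:\rho)$ with $\rho^3=1$, put $y=1$ and take $x$
and $u=z^3-x^3-1$ as local coordinates. The sextic becomes $u^2=4x^3$.
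By symmetry it has ordinary cusps at all nine points. The double plane
$$X_2: \quad w^2=q(x^3,y^3,z^3)$$
is therefore a $K3$-surface with nine cusps. The pull-back $H$ of a
line is ample with $H^2=2$. The morphism $(x^3:y^3:z^3:w)$ maps $X_2$
to the smooth quadric $S: w^2=q(a,b,c)$, and a plane section of $S$
pulls back to $3H$.

\vv
{\em The surface $X_6$.} Take a smooth quadric $S: Q(x_0,\dots,x_3)=0$
and three tangent planes $l_1=0$, $l_2=0$, $l_3=0$ cutting out six
distinct lines on it, three from each ruling. The complete intersection
$$X_6 \subset \PP_4: \quad Q=0, \quad x_4^3=l_1l_2l_3$$
is a triple cover of $S$ branched along these lines. It is singular
exactly over their nine crossing points, with local equation $z^3=xy$.
Having type $(2,3)$, it is a $K3$-surface with nine cusps. Its
hyperplane class $H$ has $H^2=6$, and a plane section of $S$ pulls back
to $H$.

\vv
{\em The polarizations.} On either surface let $F$ and $F'$ be the
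pull-backs of the two rulings of $S$. They are Cartier divisor classes
without base points, and
$$F^2=F'^2=0, \qquad F+F'=mH,$$
where $m=3$ on $X_2$ and $m=1$ on $X_6$. From $(mH-F)^2=0$ we get
$H.F=mH^2/2=3$ in both cases. For each $n \geq 0$ the class $H+nF$ is
ample, and its degree is
$$(H+nF)^2=H^2+6n.$$

It remains to check that this class is primitive, even on the
resolution. Since $(H+nF).F=3$, it could be divisible only by three.
On $X_2$ this is impossible, the degree being prime to three. On $X_6$
take a branch line in the ruling which defines $F$. Its reduced
preimage $R$ maps isomorphically onto it, so $(H+nF).R=1$. \qed

\section{References}

\noindent
[B1] Barth, W.: K3 surfaces with nine cusps. Geom. Dedicata 72,
171--178 (1998)

\noindent
[B2] Barth, W.: On the classification of K3 surfaces with nine cusps.
In: Complex analysis and algebraic geometry, de Gruyter, 41--59 (2000);
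arXiv:math/9805082

\noindent
[BHPV] Barth, W., Hulek, K., Peters, C., Van de Ven, A.: Compact
complex surfaces. Second edition, Springer (2004)

\noindent
[Be] Beauville, A.: Sur le nombre maximum de points doubles d'une
surface dans $\PP^3$ ($\mu(5)=31$). In: Algebraic geometry, Angers
1979, Sijthoff \& Noordhoff, 207--215 (1980)

\noindent
[BL] Birkenhake, C., Lange, H.: A family of abelian surfaces and curves
of genus four. Manuscripta Math. 85, 393--407 (1994)

\noindent
[BRR] Borisov, L., Rito, C., Roulleau, X.: Non-existence of quintic
surfaces with 20 cusps and of canonical maps of degree 9 in Beauville's
second case. arXiv:2611.37911 (2026)

\noindent
[G] G\"une\c{s} Akta\c{s}, \c{C}.: Deformation classification of
quartic surfaces with simple singularities. Rev. Mat. Iberoam. 40,
503--536 (2024)

\noindent
[KS] Katsura, T., Sch\"utt, M.: K3 surfaces with 9 cusps in
characteristic $p$. arXiv:1902.01579 (2019)

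\noindent
[N] Nikulin, V.V.: Integral symmetric bilinear forms and some of their
applications. Math. USSR Izv. 14, 103--167 (1980)

\noindent
[R] Rams, S.: On quartics with three-divisible sets of cusps.
arXiv:math/0206040 (2002)

\noindent
[SI] Shioda, T., Inose, H.: On singular K3 surfaces. In: Complex
analysis and algebraic geometry, Iwanami Shoten, 119--136 (1977)

\noindent
[V] Varchenko, A.N.: On the semicontinuity of the spectrum and an upper
bound for the number of singular points of a projective hypersurface.
Soviet Math. Dokl. 27, 735--739 (1983)

\end{document}
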